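# An application of normal forms in alternating link groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the ideal triangulation induced by a reduced alternating diagram on a hyperbolic link complement has only essential edges, so that its hyperbolicity equations have a geometric solution. An inessential edge would force two meridians to coincide. In the Dehn generators this is an equation between words of length at most three, which we rule out by moving black letters to the left of white ones.

## 1. Introduction

Consider a hyperbolic link $L\subset S^3$, with complement $M$ and exterior $E(L)$. D. Thurston [10] and Yokota [13] turned a diagram of $L$ into an ideal triangulation $\mathcal S$ of $M$ whose tetrahedra match the $q$-factorials of the Kashaev invariant. For the volume conjecture, one needs the hyperbolicity equations of $\mathcal S$ to have a *geometric solution*. This is a solution by shapes in $\mathbb C\setminus\{0,1\}$, possibly flat or negatively oriented, whose holonomy is that of the complete structure.

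The only obstruction lies in the edges. An arc in $E(L)$ with ends on $\partial E(L)$ is *inessential* if it can be homotoped into $\partial E(L)$ with its ends fixed, and *essential* otherwise. The same terms apply to ideal edges after truncation. We give a new proof of the following theorem of Sakuma and Yokota [9], which for knots is also due to Garoufalidis, Moffatt and D. Thurston [4].

**Theorem 1.1.** *If $D$ is a reduced alternating diagram of a hyperbolic link $L$, then every edge of the associated ideal triangulation $\mathcal S$ is essential. Consequently, the hyperbolicity equations of $\mathcal S$ have a geometric solution.*

Both earlier proofs rest on a general theory. The proof in [4] starts from Weinbaum's small cancellation property of the Dehn presentation [12]. It uses the characterization of geodesic words in such presentations, together with a planar complex that describes the peripheral subgroup. The proof in [9] cubulates $E(L)$, verifies Gromov's link condition and doubles the cubing. It then uses the fact that closed local geodesics in a non-positively curved space are not null-homotopic.

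Our proof needs no small cancellation theory, no metric on a complex and no description of the peripheral subgroup. It combines two elementary facts. First, the meridians at the two ends of an inessential arc agree. McPhail-Snyder [6] used this kind of test to characterize essential octahedral decompositions by their Wirtinger generators, but he deduced the alternating case from [4, 9]. Second, the augmented Dehn presentation has a complete rewriting system. This is due to Chouraqui [2] (see also [3, Section 2.2]), and we prove it in full by Newman's induction [8]. What we add is the observation that these two facts settle the theorem, through a comparison of words of length two and three.

Section 2 lists the edges of $\mathcal S$ and gives the test by meridians. Section 3 establishes the normal form. Theorem 1.1 is proved in Section 4, and Section 5 records a consequence.

## 2. Ideal triangulation of link complements

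Color the regions of $D$ black and white in checkerboard fashion. The edges of the 4-valent graph $D$ will be called *segments*. We write $b_s$ and $w_s$ for the black and white regions bordering a segment $s$.

Since $L$ is hyperbolic, it is non-split and prime, so $D$ is connected. By Menasco [7, Theorem 1], a connected reduced alternating diagram of a prime link is prime: no circle meeting it transversely in exactly two non-crossing points has crossings on both sides. A circle through two regions that share two segments would violate this. Hence:

- **(P)** a segment $s$ is determined by the pair $(b_s,w_s)$.

That $D$ is reduced means:

- **(R)** the four regions at each crossing are distinct.

Write $S^3=(S^2\times\mathbb R)\cup\{P_+,P_-\}$, with $D\subset S^2\times\{0\}$. Place $L$ in $D\times[-1,1]$ so that it crosses $S^2\times\{0\}$ at one point $P_s$ of each segment $s$. These points cut $L$ into overpasses and underpasses, one of each at every crossing. Let $s^+$ be the segment joined to $s$ by an overpass, and $s^-$ the segment joined to $s$ by an underpass. We use the following vertical paths, and we compose paths from left to right.

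- $A_s$ runs from $P_s$ up to $P_+$, and $B_s$ runs from $P_s$ down to $P_-$.
- For each region $r$, the line through $r$ from $P_+$ to $P_-$ is also denoted by $r$.
- For each crossing $X$, the arc $\gamma_X$ joins the overpass to the underpass.

Paths ending on $L$ are truncated at $\partial E(L)$.

We recall the definition of $\mathcal S$ from [13] and [9, Section 2]. One starts with an ideal triangulation $\mathcal T$ of $M\setminus\{P_\pm\}$ having four tetrahedra at each crossing. Its edges are the paths above, with $A_s$ identified with $A_{s^+}$ and $B_s$ with $B_{s^-}$. One then chooses any segment $o$, absorbs $P_\pm$ into $L$ by collapsing $A_o$ and $B_o$, and flattens the simplices that degenerate.

Whenever $r$ borders $s$, the edges $A_s,r,B_s$ bound a face of $\mathcal T$. So the lines through regions bordering $o$, $o^+$ or $o^-$ are either collapsed or merged with $B_{o^+}$ or $A_{o^-}$. Thus every edge of $\mathcal S$ is represented by one of the arcs

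$$
\begin{aligned}
\alpha_s&=A_oA_s^{-1} &&(s\neq o,o^+),\\
\beta_s&=B_oB_s^{-1} &&(s\neq o,o^-),\\
\gamma_X& &&(X\text{ a crossing}),\\
\delta_r&=A_o\,r\,B_o^{-1} &&(r\text{ borders none of }o,o^+,o^-).
\end{aligned}
$$

This is the list given in [9], and we need nothing else about $\mathcal S$. To test these arcs, orient $L$, and hence its meridians.

**Lemma 2.1.** *Let $\gamma$ be an inessential arc, and let $\mu_0,\mu_1\subset\partial E(L)$ be the oriented meridians through its initial and terminal points. Then $\mu_0\simeq\gamma\mu_1\gamma^{-1}$ as based loops in $E(L)$.*

*Proof.* We may assume that $\gamma$ lies in a boundary torus $T$. The two loops then have the same base point and are freely homotopic in $T$, and $\pi_1(T)$ is abelian. ∎

## 3. Normal forms

Label the regions at each crossing as follows, up to reflection. The horizontal strand is the overpass, $b,b'$ are black and $w,w'$ are white.

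$$
\begin{array}{c|c} b' & w\\ \hline w' & b\end{array}
$$

The loop $wb^{-1}$ around the overpass slides along it to the loop $b'w'^{-1}$. Accordingly, let $G$ be the group with one generator for each region and one relator $wb^{-1}w'b'^{-1}$ for each crossing.

Fix a region $r_0$. Dehn's classical presentation (see [5, Chapter V]) says that $\pi_1(M,P_+)$ is generated by the loops $x_r=rr_0^{-1}$, with defining relations $x_{r_0}=1$ and $x_wx_b^{-1}x_{w'}x_{b'}^{-1}=1$ at each crossing. So $x_r\mapsto rr_0^{-1}$ defines a homomorphism to $G$. It sends a loop composed of lines $r^{\pm1}$ to the word that spells it. Therefore *homotopic loops at $P_+$ spell the same element of $G$*. Conjugating by $r_0$ gives the same statement at $P_-$.

A *letter* is a generator or its inverse, colored like its region. We allow two kinds of *moves* on words. A *cancellation* deletes a subword $zz^{-1}$, where $z$ is a letter. A *swap* is a replacement $xy\to y'x'$, where $x$ is a white letter and $xyx'^{-1}y'^{-1}$ is a cyclic permutation of a relator or of its inverse. Each crossing gives four swaps:

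$$
wb^{-1}\to b'w'^{-1},\qquad w'b'^{-1}\to bw^{-1},\qquad w^{-1}b'\to b^{-1}w',\qquad w'^{-1}b\to b'^{-1}w .
$$

Since $D$ is alternating, every segment has one over end and one under end. So the swaps are exactly

$$
w_sb_s^{-1}\to b_{s^+}w_{s^+}^{-1},\qquad w_s^{-1}b_s\to b_{s^-}^{-1}w_{s^-},\tag{1}
$$

two for each segment $s$. By (P), no two swaps have the same left-hand side. A word is *irreducible* if no move applies to it.

**Proposition 3.1** (Chouraqui). *If two words $u,v$ are equal in $G$ and $v$ is irreducible, then some sequence of moves takes $u$ to $v$. In particular, distinct irreducible words are distinct in $G$.*

*Proof.* Give a word the complexity $(\ell,k)$, ordered lexicographically. Here $\ell$ is its length, and $k$ counts the pairs of positions with a white letter somewhere to the left of a black one. Every move lowers the complexity, so every word $u$ can be moved to an irreducible word $N(u)$.

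We show by induction on complexity that $N(u)$ is unique. It suffices to check that the results of two different moves on $u$ can be moved to a common word. Different moves act on different pairs of positions, and they commute if these pairs are disjoint. Two swaps cannot share just one letter, since that letter would be both black and white. This leaves the overlaps $zz^{-1}z$, $x^{-1}xy$ and $xyy^{-1}$, where $xy\to y'x'$ is a swap.

In the first, both cancellations give $z$. For the other two, note that $x^{-1}y'x'y^{-1}$ and $x'y^{-1}x^{-1}y'$ are cyclic permutations of the inverse of $xyx'^{-1}y'^{-1}$. Hence $x^{-1}y'\to yx'^{-1}$ and $x'y^{-1}\to y'^{-1}x$ are swaps, and

$$
x^{-1}xy\to x^{-1}y'x'\to yx'^{-1}x'\to y,\qquad
xyy^{-1}\to y'x'y^{-1}\to y'y'^{-1}x\to x .
$$

These are also the results of cancelling at once. This proves uniqueness.

It follows that moves do not change $N$. A swap and two cancellations take each relator to the empty word, so words equal in $G$ are connected by moves and their reverses. Hence $N(u)=N(v)=v$. ∎

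## 4. Proof of Theorem 1.1

We treat $\alpha_s$ and $\beta_s$ first. Up to orientation, the meridian at $P_s$, joined to $P_+$ along $A_s$, is the loop $m_s=b_sw_s^{-1}$. Joined to $P_-$ along $B_s$, it is the loop $n_s=b_s^{-1}w_s$. These words are irreducible, and by (P) each of them determines $s$. Moreover, (1) says that $m_s^{-1}=m_{s^+}$ and $n_s^{-1}=n_{s^-}$ in $G$. Proposition 3.1 therefore gives

$$
m_t\neq m_s^{\pm1}\quad(t\neq s,s^+),\qquad n_t\neq n_s^{\pm1}\quad(t\neq s,s^-).
$$

By Lemma 2.1,

$$
A_sA_t^{-1}\text{ is essential if }t\ne s,s^+,\qquad B_sB_t^{-1}\text{ is essential if }t\neq s,s^-.\tag{2}
$$

This covers all the arcs $\alpha_s$ and $\beta_s$.

Next consider $\gamma_X$. With the regions at $X$ labeled as in Section 3, let $s$ be the segment between $w$ and $b$, and $t$ the segment between $b$ and $w'$. Slide the ends of $\gamma_X$ along $L$ to $P_s$ and $P_t$, and pull its middle up to $P_+$ above the corner of $b$. This deforms $\gamma_X$ into $A_sA_t^{-1}$ and does not affect whether it is essential. Since $s^+$ lies between $w'$ and $b'$, (R) gives $t\ne s,s^+$. So $\gamma_X$ is essential by (2).

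Finally, suppose that $\delta_r=A_o\,r\,B_o^{-1}$ is inessential. Interchanging the colors if necessary, assume that $r$ is black. Both ends of $\delta_r$ lie on the meridian at $P_o$. Orient $L$ so that this meridian descends on the white side. It then spells $w_ob_o^{-1}$ from $P_+$ and $b_o^{-1}w_o$ from $P_-$. Lemma 2.1 gives $w_ob_o^{-1}=r\,b_o^{-1}w_o\,r^{-1}$ in $G$, which by (1) becomes

$$
b_{o^+}\,w_{o^+}^{-1}\,r=r\,b_o^{-1}\,w_o .
$$

The right side is irreducible, because $r\neq b_o$. By Proposition 3.1 it is obtained from the left side by moves. All of these are swaps, since the two lengths agree. But a swap cannot change an initial black letter. Hence $r=b_{o^+}$, contrary to the condition on $r$. So every edge of $\mathcal S$ is essential.

The second assertion follows by a standard argument (see [11, Theorem 2.4]), which we recall. Lift $\mathcal S$ to the universal cover $\mathbb H^3$ of $M$. The cusp neighborhoods lift to disjoint horoballs, and we send each ideal vertex to the center of its horoball. The lifts of an essential edge join different horoballs, so the vertices of each tetrahedron go to four distinct points of $\partial\mathbb H^3$. Their cross-ratio lies in $\mathbb C\setminus\{0,1\}$ and does not depend on the lift. We take it as the shape of the tetrahedron.

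Normalize the ends of an edge to be $0$ and $\infty$, and let $z_0,z_1,\dots,z_k=z_0$ be the successive vertices around it. The shapes at this edge are $z_i/z_{i-1}$, and their product is $1$. The map on vertices is equivariant under the holonomy of the complete structure, so this is the holonomy of our solution. Its peripheral elements are parabolic, so the completeness equations hold as well. ∎

## 5. Application

In the proof that the edges are essential, hyperbolicity served only to show that $D$ is connected and prime. The argument therefore yields the following statement about Wirtinger generators. Its first part also follows from the generalized Kauffman–Harary theorem [1].

**Corollary 5.1.** *In a connected, prime, reduced alternating diagram of any link $L$, distinct overpasses have distinct Wirtinger generators. If $L$ is hyperbolic, the holonomy sends these generators to parabolic elements with pairwise distinct fixed points.*

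*Proof.* The generator of the overpass ending at $P_s$ is $m_s^{\pm1}$, so the first part was shown in Section 4. For the second, lift the paths $A_s$ so that they end at a common lift of $P_+$. The lift of $A_s$ starts on a horoball whose center is the fixed point of $m_s$. By (2), distinct overpasses give distinct horoballs. ∎

As explained in [9, Section 5], Theorem 1.1 also supplies the geometric solution at which Yokota's potential function [13] computes the complex volume of $M$.
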